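\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Countable procyclic coverings of commutators]{On countable procyclic coverings of commutators in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciarri and Shumyatsky showed that countably many procyclic subgroups can cover the commutators of a profinite group $G$ exactly when $G'$ is finite-by-procyclic. We give a short elementary proof, which directly constructs an open normal subgroup $L$ with $[L,G]$ procyclic.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a profinite group is the union of countably many closed subgroups. Baire's theorem forces one of them to be open, and so the group inherits many of their properties. If the subgroups only cover the commutators $[x,y]=x^{-1}y^{-1}xy$ of a profinite group $G$, one expects similar information about the commutator subgroup $G'$. This is less immediate, because the commutators may form a proper subset of $G'$.

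Several results of this kind are known. Countable coverings of commutators by periodic subgroups, or by subgroups of finite rank, were studied in \cite{AS1,DMS}, and those by nilpotent subgroups in \cite{Shu}. For an abstract group, a finite covering of the commutators by cyclic subgroups makes $G'$ finite or cyclic \cite{FS}. For a profinite group, a finite covering by procyclic subgroups makes $G'$ finite-by-procyclic, that is, procyclic modulo a finite normal subgroup \cite{FMS}. A survey of the subject can be found in \cite{AS3}.

This note is concerned with countable coverings by procyclic subgroups. The equivalence of (1) and (2) below is the main theorem of Acciarri and Shumyatsky \cite{AS2}. Condition (3) is the intermediate step in our proof.

\begin{theorem}\label{main}
The following properties of a profinite group $G$ are equivalent.
\begin{itemize}
\item[(1)] The commutators of $G$ can be covered by countably many procyclic subgroups.
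\item[(2)] $G'$ is finite-by-procyclic.
\item[(3)] $G$ has an open normal subgroup $L$ such that $[L,G]$ is procyclic.
\end{itemize}
\end{theorem}

The proof in \cite{AS2}, which is the only earlier one known to us, reduces the problem to virtually abelian and metabelian groups, and handles the latter by a long analysis of Sylow systems. It relies on a virtual solubility theorem from \cite{AS1}, a finite rank theorem from \cite{DMS}, and Guralnick's results on commutators in finite groups \cite{Gur}. The proof given here needs none of these and involves no induction or division into cases. It uses only Baire's theorem, Schur's theorem and the basic structure of procyclic groups.

Some of the ingredients come from earlier work. Applying Baire's theorem to $G\times G$, and then studying the subgroup generated by the commutators of two cosets, is a device from \cite{AS1} and \cite[Section 3]{Shu}. Our Lemma \ref{baire} is a sharpened form of it. The argument coset by coset and the concluding use of Schur's theorem also occur in \cite{Shu}, while Lemma \ref{central} plays the same role here as in \cite{AS2}.

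The simplification comes from two observations. First, the Baire argument places three subgroups $[M,a]$, $[M,b]$ and $M'$ inside the \emph{same} procyclic subgroup. Second, procyclic subgroups of an abelian group can be glued along a common subgroup, provided that the quotient is procyclic (Lemma \ref{glue}). We glue along $M'$.

Section 2 contains the standard facts we need and proves the easy implication of the theorem. The subgroup $L$ is constructed in Section 3, and the proof is assembled in Section 4.

\section{Preliminaries}

Subgroups of profinite groups are always closed, and generation is understood topologically. For a subgroup $M$ and an element $a$, we write $[M,a]$ for the subgroup generated by all $[m,a]$ with $m\in M$. We use freely the identities
\[
[xy,z]=[x,z]^y[y,z],\qquad [x,yz]=[x,z][x,y]^z,
\]
as well as the following textbook results.

\smallskip
\noindent\emph{Baire's theorem} \cite[p.\ 200]{Kel}. In any countable covering of a non-empty compact Hausdorff space by closed sets, some member has an interior point.

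\smallskip
\noindent\emph{Schur's theorem} \cite[10.1.3, 10.1.4]{Rob}. If a group $H$ has a central subgroup $Z$ of finite index $n$, then $x\mapsto x^n$ is a homomorphism from $H$ to $Z$, and $H'$ is finite. (Finite subgroups are closed, so for profinite $H$ this also holds for the closed commutator subgroup.)

\smallskip
\noindent\emph{Procyclic groups} \cite[Section 2.7]{RZ}. An abelian profinite group is the Cartesian product of its Sylow subgroups, and it is procyclic precisely when they all are. A procyclic pro-$p$ group is finite cyclic or isomorphic to $\mathbb Z_p$, so its subgroups form a chain. Subgroups and quotients of a procyclic group are procyclic, and in such a group the equation $x^n=1$ has at most $n$ solutions.

\begin{lemma}\label{central}
A normal procyclic subgroup $K$ of a profinite group $G$ is centralized by $G'$.
\end{lemma}

\begin{proof}
A finite cyclic group has abelian automorphism group. Hence $[K,G']$ has trivial image in every finite continuous quotient of $G$.
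\end{proof}

The next lemma is the gluing principle mentioned in the introduction.

\begin{lemma}\label{glue}
Let $A=A_1\cdots A_k$ be an abelian profinite group, where the $A_i$ are procyclic subgroups that all contain a subgroup $E$. If $A_iA_j/E$ is procyclic for all $i$ and $j$, then $A$ is procyclic.
\end{lemma}

\begin{proof}
Fix a prime $p$, and let $P_i$ and $Q$ be the Sylow $p$-subgroups of $A_i$ and $E$, respectively. The group $P_iP_j/Q$ is isomorphic to the Sylow $p$-subgroup of $A_iA_j/E$, so its subgroups form a chain. Since $Q\leq P_i\cap P_j$, one of $P_i$ and $P_j$ contains the other. Thus the Sylow $p$-subgroup $P_1\cdots P_k$ of $A$ equals the largest of the $P_i$, and it is procyclic. As $p$ is arbitrary, $A$ is procyclic.
\end{proof}

We close the section with the easy half of \cite[Proposition 2.12]{AS2}, for which we include a proof.

\begin{proposition}\label{cover}
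Every finite-by-procyclic profinite group $H$ is a union of countably many procyclic subgroups.
\end{proposition}

\begin{proof}
Let $F$ be a finite normal subgroup such that $H/F=\langle z\rangle$ is procyclic. Choose an open normal subgroup $U$ with $U\cap F=1$, and put $Q=H/U$ and $n=|Q|$. Then $H$ embeds in $Q\times\langle z\rangle$, so it suffices to cover this direct product.

Let $\Lambda$ consist of the elements of $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ whose $p$-component lies in $\{0,1,p,p^2,\dots\}$ when $p$ divides $n$, and equals $1$ otherwise. This set is countable. Consider an arbitrary element $(q,z^\lambda)$ of $Q\times\langle z\rangle$, where $\lambda\in\widehat{\mathbb Z}$. We can write $\lambda=\mu\nu$, with $\mu\in\Lambda$ and with $\nu\in\widehat{\mathbb Z}$ invertible modulo $n$. Then $q=r^\nu$ for some $r\in Q$, whence $(q,z^\lambda)=(r,z^\mu)^\nu$. So the subgroups $\langle(r,z^\mu)\rangle$, for $r\in Q$ and $\mu\in\Lambda$, form the required covering.
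\end{proof}

\section{On open normal subgroups}

Throughout this section, $G$ is a profinite group whose commutators are covered by procyclic subgroups $C_1,C_2,\dots$.

\begin{lemma}\label{baire}
For every open normal subgroup $N$ of $G$, there is an open normal subgroup $M$ of $G$, contained in $N$, with the following property. Any two cosets $X$ and $Y$ of $N$, equal or not, contain elements $a\in X$ and $b\in Y$ such that
\[
\langle\,[M,a],\ [M,b],\ M'\,\rangle
\]
is procyclic.
\end{lemma}

\begin{proof}
It suffices to find $M$ for a single pair $(X,Y)$, since we can then intersect the subgroups obtained for the finitely many pairs.

The compact space $X\times Y$ is covered by the closed sets
\[
\{(x,y)\in X\times Y\mid [x,y]\in C_i\}.
\]
By Baire's theorem, there are an index $i$, elements $a\in X$ and $b\in Y$, and an open normal subgroup $M$ of $G$, contained in $N$, such that
\[
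D=\langle\,[x,y]\mid x\in aM,\ y\in bM\,\rangle\leq C_i.
\]
In particular $D$ is procyclic. Conjugation by an element of $M$ preserves both $aM$ and $bM$, so $M$ normalizes $D$. For $u,v\in M$ and $y\in bM$ we have
\begin{align*}
[a,bu]&=[a,u]\,[a,b]^u,\\
[au,y]&=[a,y]^u\,[u,y],\\
[u,bv]&=[u,v]\,[u,b]^v.
\end{align*}
The first identity gives $[a,u]\in D$, and the second gives $[u,y]\in D$. In particular $[u,b]$ and $[u,bv]$ lie in $D$, and now the third gives $[u,v]\in D$. Therefore $D$ contains $[M,a]$, $[M,b]$ and $M'$.
\end{proof}

Modulo $N'$, the subgroup $M$ already has the property we are looking for.

\begin{lemma}\label{modulo}
If $N$ and $M$ are as in Lemma \ref{baire}, then $[M,G]N'/N'$ is procyclic.
\end{lemma}

\begin{proof}
For $m\in M$, $n\in N$ and $g\in G$ we have
\[
[m,ng]=[m,g][m,n]^g\in[m,g]N'.
\]
Thus the image of $[M,g]$ in $G/N'$ depends only on the coset $X=Ng$. Denote this image by $A_X$. The finitely many subgroups $A_X$ lie in the abelian group $N/N'$, and their product is $[M,G]N'/N'$. By the choice of $M$, each $A_X$ and each product $A_XA_Y$ is procyclic. Now apply Lemma \ref{glue} with $E=1$.
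\end{proof}

A second application of Lemma \ref{glue} removes the need to pass to a quotient.

\begin{theorem}\label{open}
The group $G$ has an open normal subgroup $L$ such that $[L,G]$ is procyclic.
\end{theorem}

\begin{proof}
Apply Lemma \ref{baire} three times, first to $G$ itself and then each time to the subgroup just obtained. This gives open normal subgroups $N\geq M\geq L$ of $G$. We keep one piece of information from each step, using Lemma \ref{modulo} for the last:
\begin{itemize}
\item[(i)] $N'$ is procyclic;
\item[(ii)] the cosets of $N$ in $G$ have representatives $t_1,\dots,t_k$ such that each $[M,t_i]M'$ is procyclic;
\item[(iii)] $[L,G]M'/M'$ is procyclic.
\end{itemize}
Put $A=[L,G]M'$. The subgroup $M'\leq N'$ is procyclic and normal in $G$. Since $A\leq G'$, Lemma \ref{central} shows that $M'$ is central in $A$. By (iii), it follows that $A$ is abelian.

Consider the following subgroups of $A$:
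\[
A_0=[L,N]M',\qquad A_i=[L,t_i]M'\quad(1\leq i\leq k).
\]
They are procyclic by (i) and (ii), because $A_0\leq N'$ and $A_i\leq[M,t_i]M'$ for $i\geq1$. As $A_0$ is normal in $G$, for $l\in L$ and $n\in N$ we have
\[
[l,nt_i]=[l,t_i][l,n]^{t_i}\in A_iA_0.
\]
Hence $A=A_0A_1\cdots A_k$. Every factor contains $M'$, and $A/M'$ is procyclic by (iii). So Lemma \ref{glue} applies with $E=M'$ and shows that $A$ is procyclic. The same is then true of its subgroup $[L,G]$.
\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{cover}, applied to $G'$, shows that (2) implies (1). By Theorem \ref{open}, (1) implies (3).

Assume (3) and put $Z=[L,G]$. Then $L/Z$ is a central subgroup of finite index in $G/Z$. By Schur's theorem $G'/Z$ is finite, say of order $n$. By Lemma \ref{central}, $Z$ is central in $G'$. Hence, again by Schur's theorem, $x\mapsto x^n$ is a continuous homomorphism from $G'$ to $Z$. Let $F$ be its kernel. Since $Z$ is procyclic, $F\cap Z$ has at most $n$ elements, and so $|F|\leq n^2$. The quotient $G'/F$ embeds in $Z$ and is therefore procyclic. This proves (2).
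\end{proof}

\end{document}
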